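\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title{Kissing numbers from kernels of small entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the translative kissing numbers of the $n$-dimensional cross-polytope and simplex by $1.485^n$ for large $n$, which proves a conjecture of Talata. For the cross-polytope the best earlier bounds were $2.9162^{n+o(n)}$ in general and $O(2^n)$ for lattices. For all $0<p\le 2$ we replace the bound $e^{(n+o(n))/p}$ of Miller and Stephens-Davidowitz on the $\ell_p$ lattice kissing number by $(2.641/p)^n$. This holds for non-lattice configurations too, and for those the order $1/p$ of the base is optimal. We also sharpen their tail bound for lattices without short vectors, and lower the constant in the $\ell_1$ transference bound to $0.0974$.
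\end{abstract}

\section{Introduction}

Let $\Lambda\subset\R^n$ be a full-rank lattice with dual $\Lambda^*$, and write $\|x\|_p=(\sum_i|x_i|^p)^{1/p}$ for $p>0$. The minimal length and covering radius of $\Lambda$ are
\[
\sigma_p(\Lambda):=\min_{\lambda\in\Lambda\setminus\{0\}}\|\lambda\|_p\,,\qquad
\rho_p(\Lambda):=\max_{v\in\R^n}\min_{\lambda\in\Lambda}\|\lambda-v\|_p\,.
\]
For $u\ge1$, the \emph{$u$-handshake number} of $\Lambda$ counts its non-zero vectors of length at most $u\,\sigma_p(\Lambda)$. The case $u=1$ is its \emph{kissing number}. The \emph{translative kissing number} $\tau_p(n)$ is the largest number of points on the unit $\ell_p$ sphere with pairwise distances at least $1$. All of these are bounded by the quantity
\[
N_p(n,u):=\max\{|C| : C\subset\R^n,\ \|x\|_p\le u\text{ and }\|x-y\|_p\ge1\text{ for }x\ne y\text{ in }C\},
\]
with $u=1$ in the case of kissing numbers.

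Miller and Stephens-Davidowitz \cite{MSD} extended Banaszczyk's Gaussian tail bound \cite{Ban} to a large class of test functions. For $0<p\le2$, $t\ge1$, and $v\in\R^n$ their theorem gives
\begin{equation}\label{MSDtail}
\sum_{\substack{\lambda\in\Lambda\\ \|\lambda+v\|_p\ge t(n/p)^{1/p}}}e^{-\|\lambda+v\|_p^p}\ \le\ (e^{1/p}t)^n\,e^{-t^pn/p}\sum_{\lambda\in\Lambda}e^{-\|\lambda\|_p^p}\,.
\end{equation}
They deduced that $u$-handshake numbers of lattices are at most $e^{u^pn/p+o(n)}$. With another test function they proved $\sigma_1(\Lambda)\rho_1(\Lambda^*)\le(0.1543+o(1))n^2$.

For $p=1$, N.~Miller \cite{Miller} has since bounded the lattice kissing number by $12(2^n-1)$ and shown that
\[
1.1637^{n-o(n)}\ \le\ \tau_1(n)\ \le\ 2.9162^{n+o(n)}\,.
\]
Together with Minkowski's bound $2(2^n-1)$ for $p>1$, the results of \cite{MSD,Miller} are the best upper bounds we know of for $p<2$; see also the recent account in \cite{BHLS}. The best transference constant we know of in $\ell_1$ is $0.1275$, which follows from the Euclidean theorem of Aggarwal and Stephens-Davidowitz \cite{AS} and the inequality $\|x\|_1\le\sqrt n\|x\|_2$.

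\subsection{Counting bounds beyond lattices}

We replace the test function by a symmetric kernel $R$ on $[0,1]^2$ whose square is the density of a pair of uniform random variables. Its eigenvalues $r_k$ satisfy $\sum r_k^2=1$, and we call $H(R):=-\sum r_k^2\log r_k^2$ its entropy. We show that
\begin{flalign}\label{introgeneral}
\text{(\textbf{Theorem~\ref{thm:general}}:)}&& N_1(n,u)\ \le\ \big(e^{H(R)}u\big)^{n}e^{o(n)}&&
\end{flalign}
for any kernel satisfying the one-variable condition \eqref{corner}.

The starting point is the ``pretty good criterion'' of Alrabiah and Guruswami \cite{AG}, which bounds the size of a code by the Holevo information of a classical--quantum channel. It was extended to constant-composition codes in \cite{ABCR}. Those papers treat the Hamming distance over a fixed alphabet, and Theorem~\ref{thm:criterion} below adapts their argument to $\ell_p$ distances and real coordinates. The main new point is that in $\ell_1$ the channel can be applied to the \emph{rank} of a coordinate rather than to its value. One kernel then serves for every distribution of coordinates, and the problem becomes that of constructing it.

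\subsection{Applications with an explicit kernel}

We construct a kernel with $H(R)<0.395$. It follows that for fixed $u\ge1$ and large $n$,
\begin{flalign}\label{introl1}
\text{(\textbf{Theorem~\ref{thm:l1}}:)}&& N_1(n,u)\ \le\ (1.485\,u)^n\,.&&
\end{flalign}
This is our main result. It also bounds the translative kissing number of the simplex by $1.485^n$, where Talata had conjectured an upper bound with base $1.5$ (see \cite{Talata} and \cite[\S2.1]{Swanepoel}). For every $0<p\le2$ we obtain
\begin{flalign}\label{introlp}
\text{(\textbf{Theorem~\ref{thm:lp}}:)}&& N_p(n,u)\ \le\ (2.641\,u/p)^n\,,&&
\end{flalign}
with smaller constants for $p\le1$ and near $p=1$. In particular $\tau_p(n)\le1.94^n$ throughout $1\le p\le2$. Since $e^{u^p/p}\ge ue^{1/p}\ge eu/p$, this improves the handshake bound of \cite{MSD} exponentially for all $p$ and $u$. Corollary~\ref{cor:tail} is the resulting improvement of \eqref{MSDtail}. At $p=2$, \eqref{introlp} is only the known bound of Kabatiansky and Levenshtein \cite{KL}, and we claim nothing new there.

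In the other direction,
\begin{flalign}
\text{(\textbf{Theorem~\ref{thm:lower}}:)}&& \tau_1(n)\ge1.25^{\,n-o(n)}\,,\qquad \tau_p(n)\ge(11p)^{-n}\ \ (p\le1)\,.&&
\end{flalign}
Thus the base of the exponential growth of $\tau_p(n)$ has order exactly $1/p$ as $p\to0$. These lower bounds do not come from lattices. Finally, a separate argument gives
\begin{flalign}
\text{(\textbf{Theorem~\ref{thm:transference}}:)}&& \sigma_1(\Lambda)\rho_1(\Lambda^*)\ \le\ (0.0974+o(1))\,n^2\,.&&
\end{flalign}

\section{Kernels and counting bounds}

A \emph{kernel} will mean a real symmetric measurable function $R$ on $[0,1]^2$ such that
\begin{equation}\label{kerneldef}
\begin{aligned}
\text{(i)}\ \ &\textstyle\int_0^1R(s,t)^2\,dt=1\text{ for almost every }s\text{, and}\\
\text{(ii)}\ \ &\text{the integral operator defined by $R$ is of trace class.}
\end{aligned}
\end{equation}
Let $r_k$ be its non-zero eigenvalues, with real orthonormal eigenfunctions $e_k$. By (i), $\sum_kr_k^2e_k(s)^2=1$ almost everywhere. By (ii), both $H(R)$ and $V(R):=1+\sum_kr_k^2(\log r_k^2)^2$ are finite. We identify a vector $a\in\R^n$ with the step function $a(s)$ that equals $a_j$ on $I_j:=(\frac{j-1}n,\frac jn]$.

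We use two classical facts. The first is the theorem of Wigner and Yanase \cite{WY} (see also \cite{Lieb}) that for each real symmetric matrix $B$ the function
\begin{equation}\label{WY}
\mathcal F_B(P):=\tr(BP^{1/2}BP^{1/2})
\end{equation}
is concave on positive semidefinite matrices $P$. The second is Schoenberg's theorem \cite{Sch} that for $0<p\le2$ and $a\in\R^n$ there are vectors $\xi_1,\dots,\xi_n\in\R^n$ with $\|\xi_j-\xi_k\|_2^2=|a_j-a_k|^p$.

\begin{thm}[Kernel criterion]\label{thm:criterion}
Let $R$ be a kernel, $0<p\le2$, and $a\in\R^n$. Let $C$ be a set of $N$ vectors, each a permutation of the coordinates of $a$, with pairwise $\ell_p$ distances at least $d$. Then for every $\e>0$,
\[
d^p\Big(1-\frac{2e^{n(H(R)+\e)}}{N}-\frac{2V(R)}{n\e^2}\Big)\ \le\ n\iint|a(s)-a(t)|^p\,R(s,t)^2\,ds\,dt\,.
\]
\end{thm}

\begin{proof}
For each $x\in C$ fix a permutation $i\mapsto j_i(x)$ of $\{1,\dots,n\}$ with $x_i=a_{j_i(x)}$. Fix a finite $m$ not exceeding the rank of $R$. Let $\psi(s)$ be the column vector $(r_ke_k(s))_{k\le m}$, and put
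\[
P_j:=n\int_{I_j}\begin{pmatrix}\psi(s)\psi(s)^T&0\\0&1-\|\psi(s)\|_2^2\end{pmatrix}ds\,.
\]
These matrices are positive semidefinite of trace $1$. Their average $D:=\frac1n\sum_jP_j$ is diagonal, with entries $D_k=r_k^2$ for $k\le m$ and $D_{m+1}=\sum_{k>m}r_k^2$. Define
\[
P_x:=\bigotimes_{i=1}^nP_{j_i(x)}\,,\qquad \bar P:=\frac1N\sum_{x\in C}P_x\,,\qquad E_x:=\frac1N\,\bar P^{-1/2}P_x\bar P^{-1/2}\,,
\]
with inverses taken on the range of $\bar P$. The $E_x$ (the ``pretty good measurement'') are positive semidefinite and sum to the projection onto that range. Hence $\frac1N\tr(P_xE_y)$ is a symmetric probability distribution on $C\times C$ with uniform marginals. Let $(X,X')$ have this distribution. We show that $X$ and $X'$ are usually distinct, and then that they are close on average.

Let $\Pi$ be the coordinate projection onto the multi-indices $(k_1,\dots,k_n)$ with $\prod_iD_{k_i}\ge e^{-n(H(R)+\e)}$, so that $\tr\Pi\le e^{n(H(R)+\e)}$. The diagonal of $P_x$ is a product distribution on multi-indices, in which each $P_j$ occurs once. Under it, $-\sum_i\log D_{k_i}$ has mean $-n\sum_kD_k\log D_k\le nH(R)$ and variance at most $n\sum_kD_k\log^2D_k\le nV(R)$. By Chebyshev's inequality, $\tr(P_x(I-\Pi))\le V(R)/(n\e^2)$. In the Hilbert--Schmidt norm,
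\begin{align*}
\tr(P_xE_x)\ &\le\ 2\|E_x^{1/2}\Pi P_x^{1/2}\|^2+2\|E_x^{1/2}(I-\Pi)P_x^{1/2}\|^2\\
&\le\ 2\tr(E_x\Pi)+2\tr(P_x(I-\Pi))\,,
\end{align*}
because $P_x,E_x\preceq I$. Averaging over $x$ gives
\begin{equation}\label{collision}
\Pr[X=X']\ \le\ \frac{2e^{n(H(R)+\e)}}N+\frac{2V(R)}{n\e^2}\,.
\end{equation}

Next let $f\in\R^n$. Put $f_{kl}:=\int_0^1fe_ke_l$ and $Q:=\sum_{k,l\le m}|r_kr_l|f_{kl}^2$. Let $B$ be the $(m+1)\times(m+1)$ matrix with entries $\sgn(r_kr_l)f_{kl}$ for $k,l\le m$ and zeros elsewhere, and let $B_i$ denote $B$ acting on the $i$-th tensor factor. With $G_i:=\frac1N\sum_xf_{j_i(x)}P_x$ we have
\begin{equation}\label{variational}
\E\big[f_{j_i(X)}f_{j_i(X')}\big]\ =\ \tr(G_i\bar P^{-1/2}G_i\bar P^{-1/2})\ \ge\ 2\tr(G_iB_i)-\mathcal F_{B_i}(\bar P)\,.
\end{equation}
The inequality is the expansion of $\|\bar P^{-1/4}G_i\bar P^{-1/4}-\bar P^{1/4}B_i\bar P^{1/4}\|^2\ge0$, since the range of $G_i$ lies in that of $\bar P$. For the first term on the right,
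\[
\sum_i\tr(G_iB_i)\ =\ \sum_jf_j\tr(P_jB)\ =\ nQ\,.
\]
For the second, conjugate $\bar P$ by a signed permutation matrix acting on the product of the other $n-1$ factors. This does not change $\mathcal F_{B_i}(\bar P)$. The average of all these conjugates is the tensor product of $\bar P_i:=\frac1N\sum_xP_{j_i(x)}$ with the multiple of the identity of trace $1$. So $\mathcal F_{B_i}(\bar P)\le\mathcal F_B(\bar P_i)$ by the concavity of \eqref{WY}. As $\frac1n\sum_i\bar P_i=D$, concavity again gives $\sum_i\mathcal F_{B_i}(\bar P)\le n\mathcal F_B(D)=nQ$. Summing \eqref{variational} over $i$, we find
\begin{equation}\label{correlation}
\sum_i\E\big[f_{j_i(X)}f_{j_i(X')}\big]\ \ge\ nQ\ \ge\ n\sum_{k,l\le m}r_kr_lf_{kl}^2\ =\ n\iint f(s)f(t)R_m(s,t)^2\,ds\,dt\,,
\end{equation}
where $R_m(s,t):=\sum_{k\le m}r_ke_k(s)e_k(t)$.

Finally, apply \eqref{correlation} to each coordinate of Schoenberg's vectors $\xi_j$, regarded as a vector-valued step function $\xi(s)$. This yields
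\[
d^p\Pr[X\ne X']\ \le\ \E\|X-X'\|_p^p\ \le\ 2n\int\|\xi(s)\|_2^2\,ds-2n\iint\xi(s)\cdot\xi(t)\,R_m(s,t)^2\,ds\,dt\,.
\]
The bound \eqref{collision} is independent of $m$, and $R_m\to R$ in $L^2$ as $m$ increases to the rank. By \eqref{kerneldef}(i) the right-hand side tends to $n\iint\|\xi(s)-\xi(t)\|_2^2R(s,t)^2\,ds\,dt$, which proves the theorem.
\end{proof}

The $\ell_1$ norm is special because of the following identity. If $a_1\le\cdots\le a_n$ has median $a_*$, then
\begin{equation}\label{median}
\sum_{j=1}^{n-1}(a_{j+1}-a_j)\min(j,n-j)\ =\ \sum_{j=1}^n|a_j-a_*|\ \le\ \|a\|_1\,.
\end{equation}
We first use it to pass from large balls to small ones. The proof combines the Bassalygo--Elias averaging argument with the standard test channel for a Laplace source in rate-distortion theory \cite{Berger}.

\begin{lem}\label{lem:shrink}
Let $t>1$ and $\e>0$, and let $n$ be large in terms of $\e$. If $C$ is a set of permutations of $a\in\R^n$, then some $\ell_1$ ball of radius $(1+\e)\|a\|_1/t$ contains at least $t^{-n}e^{-\e n}|C|$ points of $C$.
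\end{lem}

\begin{proof}
Assume $a$ is sorted. Let $Y$ have law $\nu:=t^{-2}\delta_0+(1-t^{-2})\frac12e^{-|y|}dy$, and let $Z$ be independent with density $\frac t2e^{-t|z|}$. Multiplying characteristic functions shows that $W:=Y+Z$ has density $\frac12e^{-|w|}$. Choose points $s_1<\cdots<s_{n-1}$ that cut $\R$ into intervals $J_1,\dots,J_n$ of equal probability for $W$, and let $\phi=a_j$ on $J_j$. The probability that the cut at $s_j$ separates $W$ from $Y$ is
\[
\E\,\tfrac12e^{-t|s_j-Y|}\ =\ \tfrac1{2t}e^{-|s_j|}\ =\ \frac{\min(j,n-j)}{tn}\,.
\]
So \eqref{median} gives $n\,\E|\phi(W)-\phi(Y)|\le\|a\|_1/t$.

Fix $x\in C$, with $j_i(x)$ as before. Let $(W_i,Y_i)$, $i\le n$, be independent copies of $(W,Y)$, the $i$-th conditioned on $W\in J_{j_i(x)}$. Put $z:=(\phi(Y_i))_{i\le n}$. Then $\E\|x-z\|_1\le\|a\|_1/t$, so the event
\[
\mathcal A_x:\quad\|x-z\|_1\le(1+\e)\|a\|_1/t
\]
has probability at least $\e/(1+\e)$. Consider the second law under which the $W_i$ are distributed as before, while the $Y_i$ are independent of them with joint law $\nu^{\otimes n}$. The first law has density $e^T$ with respect to the second, where
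\[
T=\sum_i\big(\log t+|W_i|-t|W_i-Y_i|\big)\,.
\]
Under the first law $T$ has mean $n\log t$ and variance at most $n\,\E(|W|-t|Z|)^2\le4n$. By Chebyshev's inequality, for large $n$,
\[
\nu^{\otimes n}(\mathcal A_x)\ \ge\ t^{-n}e^{-\e n/2}\Big(\frac\e{1+\e}-\frac{16}{\e^2n}\Big)\ \ge\ t^{-n}e^{-\e n}\,.
\]
The measure $\nu^{\otimes n}$ does not depend on $x$, so summing over $x\in C$ produces the required center $z$.
\end{proof}

\begin{thm}[General handshake bound]\label{thm:general}
Suppose that a kernel $R$ satisfies
\begin{equation}\label{corner}
\iint_{[0,t]^2}R^2\ \ge\ \frac t2\quad\text{and}\quad\iint_{[1-t,1]^2}R^2\ \ge\ \frac t2\qquad\text{for }0\le t\le\tfrac12\,.
\end{equation}
Then $\limsup_{n\to\infty}N_1(n,u)^{1/n}\le e^{H(R)}u$ for every $u\ge1$.
\end{thm}

\begin{proof}
By \eqref{kerneldef}(i) and \eqref{corner}, a pair with density $R^2$ is separated by the point $t$ with probability at most $\min(t,1-t)$. For sorted $a$, \eqref{median} therefore gives
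\begin{equation}\label{contract}
n\iint|a(s)-a(t)|\,R(s,t)^2\,ds\,dt\ \le\ \|a\|_1\,.
\end{equation}

Fix $0<\e<1/7$, and let $C$ attain $N_1(n,u)$. Round every coordinate toward zero to a multiple of $\e/n$. This moves each point by at most $\e$ and does not increase its norm. Up to permutation, a rounded point is determined by two partitions of integers not exceeding $un/\e$, one for each sign. There are $e^{O(\sqrt n)}$ such pairs. We may thus keep $|C|e^{-O(\sqrt n)}$ points that are permutations of a single vector of norm at most $u$, and that have pairwise distances at least $1-2\e$.

Apply Lemma~\ref{lem:shrink} with $t=u/(1-7\e)$. Translate the resulting ball to the origin, and repeat the rounding step. We are left with
\[
N\ \ge\ |C|\,t^{-n}e^{-\e n-O(\sqrt n)}
\]
permutations of a sorted vector $a$ with $\|a\|_1\le1-6\e$, at pairwise distances at least $1-4\e$. Theorem~\ref{thm:criterion} and \eqref{contract} now show that
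\[
(1-4\e)\big(1-2e^{n(H(R)+\e)}/N-O(1/n)\big)\ \le\ 1-6\e\,.
\]
Hence $N=O(e^{n(H(R)+\e)})$, and the theorem follows on letting $\e\to0$.
\end{proof}

\section{Applications and complements}

As a first example, let $R$ equal $\sqrt{2(1-\delta)}$ on $[0,\frac12]^2\cup[\frac12,1]^2$ and $\sqrt{2\delta}$ elsewhere. Its squared eigenvalues are $\frac12\pm\sqrt{\delta(1-\delta)}$. Theorem~\ref{thm:criterion} then recovers the first linear programming bound \cite{MRRW} for binary codes of weight $n/2$, as in \cite{AG}. Condition \eqref{corner} needs more, namely dependence at every scale near the two corners.

\subsection{The cross-polytope and the simplex}\label{sec:kernel}

Put $L:=10/3$ and $\beta:=\sqrt{2/3}$, and let
\[
k(s,t):=\frac{\sqrt{2st}}{(s+t)^{3/2}}\,,\qquad h(s):=\sqrt{1-\big(1+\min(s,1,L-s)\big)^{-2}}\,.
\]
The function $k$ is chosen so that $\iint_{[0,s]\times[0,t]}k^2=st/(s+t)$, which is the limiting tail of Clayton's copula \cite{Clayton}. Define on $[0,L]^2$
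\begin{equation}\label{Adef}
A(s,t):=\begin{cases}k(s,t)&\text{if }s,t\le1\,,\\ k(L-s,L-t)&\text{if }s,t\ge L-1\,,\\ \beta\,h(s)h(t)&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:kernel}
The function $R(s,t):=\sqrt L\,A(Ls,Lt)$ is a kernel. It satisfies \eqref{corner}, and $H(R)<0.395$.
\end{lem}

\begin{proof}
The integral of $h^2$ over each end interval of length $1$ is $\frac12$. On the middle interval $[1,\frac73]$ we have $h^2=\frac34$, so its integral there is $1$. Thus $\int_0^LA(s,t)^2dt$ equals
\[
(1+s)^{-2}+\tfrac23h(s)^2\cdot\tfrac32=1\ \ \text{ for }0<s\le1\,,\qquad \tfrac23\cdot\tfrac34\cdot2=1\ \ \text{ for }1<s<\tfrac73\,.
\]
With the symmetry $s\mapsto L-s$, this proves \eqref{kerneldef}(i). The integral of $A^2$ over $[0,t]^2$ is $t/2$ for $t\le1$. For $t=1+y\le L/2$ it is
\[
\tfrac12+2\cdot\tfrac23\cdot\tfrac12\cdot\tfrac34\,y+\tfrac23\big(\tfrac34y\big)^2\ =\ \tfrac t2+\tfrac38y^2\,.
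\]
This proves \eqref{corner}. The trace class property and the entropy bound are Lemma~\ref{lem:entropy} in the appendix.
\end{proof}

\begin{thm}[$\ell_1$ handshake number bound]\label{thm:l1}
For every $u\ge1$ and all sufficiently large $n$,
\[
N_1(n,u)\ \le\ (1.485\,u)^n\,.
\]
Moreover, for large $n$ the translative kissing numbers of the cross-polytope and of the simplex in $\R^n$ are at most $1.485^n$.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:general} with Lemma~\ref{lem:kernel}, noting that $e^{0.395}<1.4844$. A convex body has the same translative kissing number as its difference body (see \cite[\S2.1]{Swanepoel}). The difference body of the standard $n$-simplex is $\{x\in\R^{n+1}:\sum_ix_i=0,\ \|x\|_1\le2\}$. Its kissing number is therefore at most $N_1(n+1,1)\le1.4844^{n+1}$, which is less than $1.485^n$ for large $n$.
\end{proof}

\subsection{Other $\ell_p$ norms, and tail bounds}

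We pass to other $p$ by coordinatewise power maps, as Sah, Sawhney, Stoner, and Zhao \cite{SSSZ} did for packings with $p>2$. For $p$ near $2$ we map into Euclidean space and quote \cite{KL}: for fixed $0<\theta\le\pi/3$, a set of unit vectors in $\R^n$ with pairwise angles at least $\theta$ has size at most
\begin{equation}\label{KL}
\big(2^{-0.599}/\sin(\theta/2)\big)^{n+o(n)}
\end{equation}
(see \cite[\S2.1]{SSSZ} for this form). The recent improvements to \eqref{KL}, for which see \cite{Salmon}, would lower the constant $2.641$ slightly.

\begin{thm}[$\ell_p$ handshake number bound]\label{thm:lp}
Fix $0<p\le2$ and $u\ge1$. For all sufficiently large $n$,
\[
N_p(n,u)^{1/n}\ \le\ \begin{cases}1.485\,e^{(1-p)/2}\,u/p&\text{if }p\le1\,,\\[2pt] \min\big(1.485\cdot2^{p-1}u^p,\ 2.641\,u/p\big)&\text{if }p\ge1\,.\end{cases}
\]
In particular \eqref{introlp} holds, and $N_p(n,1)\le1.94^n$ when $1\le p\le2$.
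\end{thm}

\begin{proof}
Rescale so that the points lie in the unit ball and have pairwise distances at least $1/u$. Let $x,y$ be two of them. For $q>0$, let $a,b$ be their images under the coordinatewise map $z\mapsto\sgn(z)|z|^{1/q}$.

Suppose $p\le1$, and take $q=1/p$. Then $a,b$ lie in the unit $\ell_1$ ball. Put $d:=\|a-b\|_1$ and $m_i:=\max(|a_i|,|b_i|)$. The mean value theorem gives $|x_i-y_i|\le q|a_i-b_i|m_i^{q-1}$. Also $2m_i\le|a_i|+|b_i|+|a_i-b_i|$, so $\sum m_i\le1+d/2$. By H\"older's inequality,
\[
u^{-p}\ \le\ (d/p)^p(1+d/2)^{1-p}\,.
\]
If $d\le p$ then $(1+d/2)^{(1-p)/p}\le e^{(1-p)/2}$. Hence in all cases $d\ge pe^{-(1-p)/2}/u$, and Theorem~\ref{thm:l1} applies.

Suppose $p\ge1$, and again take $q=1/p$. Then $|x_i-y_i|^p\le2^{p-1}|a_i-b_i|$, by superadditivity of $z^p$ when the signs agree and by convexity when they differ. So $N_p(n,u)\le N_1(n,2^{p-1}u^p)$.

For the remaining bound take $q=2/p\in[1,2]$, so that $a,b$ lie in the unit Euclidean ball, and put $m_i:=\sqrt{(a_i^2+b_i^2)/2}$. We again have $|x_i-y_i|\le q|a_i-b_i|m_i^{q-1}$. When the signs agree, this follows by integrating the concave function $qz^{q-1}$ between $|a_i|$ and $|b_i|$. When they differ, it follows from $\max(|a_i|,|b_i|)\le\sqrt2\,m_i$ and $2^{(q-1)/2}\le q$. As $\sum m_i^2\le1$, H\"older's inequality gives $1/u\le q\|a-b\|_2$. Adding one coordinate lifts the images to the unit sphere of $\R^{n+1}$ without decreasing distances. Now apply \eqref{KL} with $\sin(\theta/2)=p/(4u)$, noting that $4\cdot2^{-0.599}<2.641$.

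For the last assertions, note that $1.485\sqrt e<2.641$. When $u=1$ and $p\ge1$, use the first entry of the minimum for $p\le1.38$ and the second for $p\ge1.38$.
\end{proof}

Set $\gamma_p:=1.485\,e^{(1-p)/2}/p$ for $p\le1$, and $\gamma_p:=2.641/p$ for $1<p\le2$. The next bound is exponentially smaller than \eqref{MSDtail} whenever $s>\gamma_pe^{-1/p}$. This threshold is always less than $1$, and it is less than $0.547$ for $p=1$.

\begin{cor}\label{cor:tail}
Fix $0<p\le2$, $s>0$, and $t\ge\max(1,s)$. Uniformly over all $v\in\R^n$ and all lattices with $\sigma_p(\Lambda)\ge s(n/p)^{1/p}$,
\[
\sum_{\substack{\lambda\in\Lambda\\ \|\lambda+v\|_p\ge t(n/p)^{1/p}}}e^{-\|\lambda+v\|_p^p}\ \le\ (\gamma_p\,t/s)^n\,e^{-t^pn/p+o(n)}\,.
\]
\end{cor}

\begin{proof}
Fix $\e>0$ and let $t_k:=t+k\e$. The terms with $t_k\le(n/p)^{-1/p}\|\lambda+v\|_p<t_{k+1}$ contribute at most $N_p(n,t_{k+1}/s)\,e^{-t_k^pn/p}$. Comparing volumes gives $N_p(n,u)\le(c_pu)^n$ for all $n$ and $u\ge1$, with $c_p$ depending only on $p$. So the shells beyond some index $k_0$, independent of $n$, are negligible. For the others apply Theorem~\ref{thm:lp}, using that $t_{k+1}\le(1+\e)t_k$ and that $re^{-r^p/p}$ decreases for $r\ge1$. Then let $\e\to0$.
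\end{proof}

\subsection{Lower bounds}

The lower bounds in \cite{Talata,Miller} come from greedy selection among vectors whose coordinates take a few values. The same method does better with a continuous distribution of coordinates.

\begin{thm}\label{thm:lower}
We have $\tau_1(n)\ge(5/4)^{n-o(n)}$. For fixed $0<p\le1$ and large $n$, we have $\tau_p(n)\ge(11p)^{-n}$.
\end{thm}

\begin{proof}
Let $p\le1$, so that $\|x-y\|_p^p$ is a metric. Suppose that a real random variable $Z$ has $0<m:=\E|Z|^p<\infty$, and that for every $z$ in its support
\begin{equation}\label{theta}
\E\exp\big(\tfrac12|z|^p+\tfrac12|Z|^p-|z-Z|^p\big)\ \le\ \theta\,.
\end{equation}
We claim that $\tau_p(n)\ge\theta^{-n}e^{-o(n)}$. Give $\R^n$ the law of $n$ independent copies of $Z$. Let $S$ be the set of points $x$ in its support with $\big|\|x\|_p^p-mn\big|\le\e n$; its probability tends to $1$. Radial projection onto the sphere $\|x\|_p^p=mn$ moves points of $S$ by at most $\eta n$ in the metric, where $\eta\to0$ as $\e\to0$. By \eqref{theta} and Markov's inequality, a metric ball of radius $(m+2\eta)n$ about a point of $S$ meets $S$ in a set of probability at most $\theta^ne^{(2\eta+\e)n}$. We can therefore greedily select $\frac12\theta^{-n}e^{-(2\eta+\e)n}$ points of $S$ at pairwise distances greater than $(m+2\eta)n$. Projecting and rescaling them proves the claim.

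For $p=1$ let $Z$ have law $\frac25\delta_0+\frac3{10}e^{-|y|}dy$. Since
\[
\int_\R e^{-|z-y|-|y|/2}\,dy\ =\ \tfrac83e^{-|z|/2}-\tfrac43e^{-|z|}\,,
\]
the left-hand side of \eqref{theta} equals $4/5$ for every $z$.

For general $p$ let $Z\ge0$, with $Z^p$ uniform on $[0,\frac1{2p}]$. If $0\le b<a\le\frac1{2p}$ and $y:=a-b$, then $(b/a)^{1/p}\le e^{-2y}$. Using $w^p\ge1+p\log w$,
\[
|a^{1/p}-b^{1/p}|^p\ \ge\ a(1-e^{-2y})^p\ \ge\ a+\tfrac12\log(1-e^{-2y})\,.
\]
So \eqref{theta} holds with $\theta=4p\int_0^\infty e^{-y/2}(1-e^{-2y})^{-1/2}dy=2p\,\mathrm B(\frac14,\frac12)<10.5\,p$.
\end{proof}

\subsection{Transference in $\ell_1$}

Here we bound a covering radius through an eigenvalue inequality, in the spirit of Navon and Samorodnitsky \cite{NS}. The test function is a product of copies of $\sech(\pi x)$, which is its own Fourier transform.

\begin{thm}\label{thm:transference}
For every lattice $\Lambda\subset\R^n$,
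\[
\sigma_1(\Lambda)\rho_1(\Lambda^*)\ \le\ \Big(\frac{2\log^22}{\pi^2}+O(n^{-1/8})\Big)n^2\,,\qquad\text{where }\ \frac{2\log^22}{\pi^2}<0.0974\,.
\]
\end{thm}

\begin{proof}
Let $\psi(x):=\prod_i\sqrt{\pi/2}\,\sech(\pi x_i)$. Under the probability density $\psi^2=\widehat\psi^{\,2}$ the coordinates are independent, with $\E|x_i|=m:=(\log2)/\pi$ and $\E x_i^2=\frac1{12}$. Put $r:=mn+n^{3/4}$, and rescale $\Lambda$ so that $\rho_1(\Lambda^*)=2r+2\sqrt n$. Choose $v$ at this distance from $\Lambda^*$.

On the torus $\R^n/\Lambda^*$ the function $\Psi(x):=(\sum_{\mu\in\Lambda^*}\psi(x+\mu)^2)^{1/2}$ has $L^2$ norm $1$. Hence
\[
F(y):=\int_{\R^n/\Lambda^*}\Psi(x)\Psi(x+y)\,dx\ =\ \sum_{\lambda\in\Lambda}w_\lambda\cos(2\pi\lambda\cdot y)
\]
with $w_\lambda\ge0$ and $\sum w_\lambda=1$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $F(y)\ge\int_{\R^n}\psi(x)\psi(x+y)\,dx=\E\cos(2\pi x\cdot y)$. Let $\mathbf e_i$ be the $i$-th coordinate vector. Taking $y=t\mathbf e_i$ and using
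\begin{equation}\label{levy}
|z|=\frac1{\pi^2}\int_0^\infty\frac{1-\cos(2\pi tz)}{t^2}\,dt\,,
\end{equation}
we obtain $1-F(t\mathbf e_i)\le2t^2$ and $\sum w_\lambda\|\lambda\|_1\le mn$.

By Chebyshev's inequality, $\Psi^2$ has mass at most $n^{-1/2}$ outside the image of the $\ell_1$ ball of radius $r$. If $y$ is at distance more than $2r$ from $\Lambda^*$, then $x$ and $x+y$ cannot both lie in that image, so $0\le F(y)\le2n^{-1/4}$. Now put
\begin{align*}
\Delta_i(t)&:=\sum_\lambda w_\lambda\cos(2\pi\lambda\cdot v)\big(1-\cos(2\pi t\lambda_i)\big)\\
&\phantom{:}=F(v)-\tfrac12F(v+t\mathbf e_i)-\tfrac12F(v-t\mathbf e_i)\,.
\end{align*}
The first expression gives $|\Delta_i(t)|\le1-F(t\mathbf e_i)\le\min(1,2t^2)$. The second gives $|\Delta_i(t)|\le2n^{-1/4}$ for $0\le t\le\sqrt n$. Splitting the integral in \eqref{levy} at $n^{-1/8}$ and $\sqrt n$, we get $\sum w_\lambda\|\lambda\|_1\cos(2\pi\lambda\cdot v)=O(n^{7/8})$. Since $1-\cos(2\pi\lambda\cdot v)$ vanishes at $\lambda=0$,
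\[
\sigma_1(\Lambda)\,(1-F(v))\ \le\ \sum_\lambda w_\lambda\|\lambda\|_1\big(1-\cos(2\pi\lambda\cdot v)\big)\ \le\ mn+O(n^{7/8})\,.
\]
The theorem follows, as $F(v)\le2n^{-1/4}$ and $\rho_1(\Lambda^*)=2mn+O(n^{3/4})$.
\end{proof}

\appendix
\section{The entropy of the kernel}

We complete the proof of Lemma~\ref{lem:kernel}, keeping the notation of Section~\ref{sec:kernel}. Every decimal below is obtained from the closed forms given here.

\begin{lem}\label{lem:entropy}
The operator $A$ of \eqref{Adef} is of trace class, and $H(R)<0.395$.
\end{lem}

\begin{proof}
The formula $(s+t)^{-3/2}=\Gamma(\frac32)^{-1}\int_0^\infty y^{1/2}e^{-sy}e^{-ty}dy$ shows that $k$ defines a positive semidefinite operator on $L^2[0,1]$, of trace $\int_0^1k(s,s)\,ds=1$. Let $k_\pm$ be its copies on the two end intervals, and let $h_\pm$ be the restrictions of $h$ to those intervals. Then
\begin{equation}\label{decomp}
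A\ =\ \beta\,h\otimes h+k_++k_--\beta\,h_+\otimes h_+-\beta\,h_-\otimes h_-\,.
\end{equation}
So $A$ is of trace class and has at most two negative eigenvalues. Its non-zero eigenvalues $\alpha_k=\sqrt L\,r_k$ satisfy $\sum\alpha_k=2+\beta$ and $\sum\alpha_k^2=L$.

Define $\delta(x):=x/20-2x^2+2x^2\log(40|x|)$, so that
\[
-x^2\log x^2\ =\ x/20+(2\log40-2)x^2-\delta(x)\,.
\]
Summing over the eigenvalues gives the identity
\begin{equation}\label{Hidentity}
H(R)\ =\ \log L+2\log40-2+\frac1L\Big(\frac{2+\beta}{20}-\sum_k\delta(\alpha_k)\Big)\,.
\end{equation}
For $y>0$ we have $\delta(y/40)=(y-y^2+y^2\log y)/800\ge0$, since $\log y\ge1-1/y$. The inequality $\log y\ge1+\log2-2/y$ gives
\[
\delta(-y/40)\ \ge\ -\frac{3y-y^2\log2}{800}\ \ge\ -\frac{6.5}{1600}\,.
\]
Let $\delta_+$ equal $\delta$ on $[\frac1{40},\infty)$ and $0$ elsewhere. It is convex and non-decreasing, because $\delta(\frac1{40})=\delta'(\frac1{40})=0$ and $\delta''(x)=2+4\log(40x)$. For any orthonormal functions $f_i$, Jensen's and Bessel's inequalities now give
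\begin{equation}\label{peierls}
\sum_k\delta(\alpha_k)\ \ge\ -\frac{13}{1600}+\sum_k\delta_+(\alpha_k)\ \ge\ -\frac{13}{1600}+\sum_i\delta_+(\langle f_i,Af_i\rangle)\,.
\end{equation}

We use five such functions. With $w=\sqrt s$, the functions
\[
q_0=1,\quad q_1=\sqrt2\,(3w-2),\quad q_2=\sqrt3\,(10w^2-12w+3),\quad q_3=2(35w^3-60w^2+30w-4)
\]
are orthonormal in $L^2([0,1],ds)$. By homogeneity,
\[
\iint_{[0,1]^2}k(s,t)\,s^{i/2}t^{j/2}\,ds\,dt=\frac{2(c_i+c_j)}{i+j+3}\,,\qquad c_i:=\int_0^1k(1,t)\,t^{i/2}\,dt\,,
\]
and
\[
c_0=2\sqrt2\log(1+\sqrt2)-2,\quad c_1=6-4\sqrt2,\quad c_2=1-\tfrac32c_0,\quad c_3=\tfrac23(1-2c_1)\,.
\]
The moments $d_i:=\int_0^1h(s)s^{i/2}ds$ are
\begin{align*}
d_0&=\sqrt3-\tfrac\pi3\,,& d_1&=\tfrac23\sqrt2+\log(2+\sqrt3)-2\log(1+\sqrt2)\,,\\
d_2&=\tfrac\pi3-\tfrac12\log(2+\sqrt3)\,,& d_3&=\tfrac{16}{15}\sqrt2-\tfrac25\sqrt3-d_1\,.
\end{align*}
Consequently $K:=(\langle q_i,kq_j\rangle)$ and $b:=(\langle q_i,h\rangle)$ are, to within $10^{-6}$ in each entry,
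\[
K=\begin{pmatrix}
.657201&-.085323&-.052790&.034347\\
-.085323&.166349&-.052634&-.009189\\
-.052790&-.052634&.070102&-.031320\\
.034347&-.009189&-.031320&.035854
\end{pmatrix},\qquad
b=\begin{pmatrix}.684853\\ .171619\\ -.038956\\ .001934\end{pmatrix}.
\]

Given $v_*\in\R$ and $v\in\R^4$, let $f$ equal $2^{-1/2}\sum_jv_jq_j$ on $[0,1]$ and $v_*\sqrt3/2$ on the middle interval. Extend it to be even or odd under $s\mapsto L-s$, taking $v_*=0$ in the odd case. Within each parity the map $(v_*,v)\mapsto f$ is an isometry, and even functions are orthogonal to odd ones. By \eqref{decomp},
\[
\langle f,Af\rangle\ =\ v^TKv-\beta(b\cdot v)^2+\begin{cases}\beta\,(v_*+\sqrt2\,b\cdot v)^2&\text{if $f$ is even,}\\ 0&\text{if $f$ is odd.}\end{cases}
\]
The five functions in the following table are pairwise orthogonal. The last two columns give lower bounds for their Rayleigh quotients and for the values of $\delta_+$ at those quotients.
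\[
\begin{array}{c|c|c|c|c|c}
\text{parity}&v_*&v&\|f\|^2&\langle f,Af\rangle/\|f\|^2&\delta_+\\ \hline
\text{even}&36&(41,5,-3,1)&3012&1.74475&19.8467\\
\text{even}&17&(-19,31,-5,-3)&1645&0.30274&0.2889\\
\text{even}&14&(-8,-9,36,-23)&2166&0.10296&0.0139\\
\text{odd}&0&(10,-7,0,1)&150&0.40406&0.6022\\
\text{odd}&0&(-5,-8,15,-6)&350&0.11694&0.0206
\end{array}
\]
The last column sums to more than $20.772$. By \eqref{Hidentity} and \eqref{peierls},
\[
H(R)\ <\ 6.58174+0.3\,(0.14083+0.00813-20.772)\ <\ 0.395\,.\qedhere
\]
\end{proof}

\end{document}
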